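\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\arc}[1]{\xrightarrow{#1}}
\newcommand{\op}{\rightsquigarrow}

\begin{document}

\title{Color patterns that guarantee a kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sands, Sauer, and Woodrow, every digraph whose arcs are colored with two colors has a kernel by monochromatic paths. In 2007, Arpin and Linek asked which other rules on consecutive colors of a walk guarantee a kernel. A characterization was published in 2016, but its proof was later found to be flawed and the problem was reopened. We solve it, and the answer differs from the published one: there is an additional family of rules, which gives a three-color extension of the Sands--Sauer--Woodrow theorem. We also complete the analogous characterization for paths. In both settings, either a kernel can always be computed in polynomial time, or deciding its existence is NP-hard. Finally, we disprove a conjecture of Bai, Fujita, and Zhang on kernels by properly colored paths.
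\end{abstract}

\maketitle

\section{Introduction}

A \emph{pattern} is a finite digraph $H$, possibly with loops, whose vertices are called \emph{colors}. We write $(x,y)\in H$ when $(x,y)$ is an arc of $H$. An \emph{$H$-colored digraph} is a finite loopless digraph, possibly with parallel arcs, in which each arc has a color. A directed walk in such a digraph is an \emph{$H$-walk} if $(x,y)\in H$ whenever an arc of color $x$ is immediately followed by an arc of color $y$. Walks of length zero are allowed. An \emph{$H$-path} is an $H$-walk with no repeated vertex. A set $K$ of vertices is a \emph{kernel by $H$-walks} if no $H$-walk joins two distinct vertices of $K$ and there is an $H$-walk from every vertex to $K$. The pattern $H$ is \emph{panchromatic by walks} if every $H$-colored digraph has such a kernel. \emph{Kernels by $H$-paths} and patterns that are \emph{panchromatic by paths} are defined in the same way.

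When $H$ has no arc, these are the ordinary kernels, which do not always exist. When $H$ consists of two loops, they are the kernels by monochromatic paths in $2$-colored digraphs. Sands, Sauer, and Woodrow~\cite{SSW} proved that these always exist. Their theorem contains the stable marriage theorem of Gale and Shapley~\cite{GaleShapley}; see Fleiner~\cite{Fleiner}. Patterns were introduced by Linek and Sands~\cite{LinekSands}, and Arpin and Linek~\cite{ArpinLinek} raised the problem of characterizing those that are panchromatic by walks, which form their class $\mathcal B_3$.

Call a set $X$ of colors \emph{complete} if $(x,y)\in H$ for all $x,y\in X$, including $x=y$. Galeana-S\'anchez and Strausz~\cite{GS} announced that $H$ is panchromatic by walks exactly when its colors can be split into two complete sets, either with all arcs from the first to the second (such a pattern is \emph{bicomplete}), or with no arc between them. Ben\'itez-Bobadilla, Galeana-S\'anchez, and Hern\'andez-Cruz~\cite{BGH} then found an error in the proof of a key lemma of~\cite{GS}. They pointed out that the problem was open again, already for two patterns with three colors. They also studied the problem for paths, and settled it up to one pattern with three colors.

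We solve both problems. A color $x$ is \emph{open} if $(x,y)\in H$ for every color $y$. After an arc of an open color, an $H$-walk may thus continue along any arc.

\begin{theorem}\label{thm:walks}
A pattern $H$ is panchromatic by walks if and only if one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} The colors that are not open form a complete set.
\item\label{b} The colors can be partitioned into two non-empty complete sets $X$ and $Y$ such that $H$ has no arc from $Y$ to $X$, and every color of $X$ with an out-neighbor in $Y$ is open.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:paths}
A pattern is panchromatic by paths if and only if it is reflexive and transitive and has at most two strong components.
\end{theorem}

The patterns in~\ref{a} are the bicomplete ones, and the sufficiency of this condition appears in~\cite{GS}. Condition~\ref{b} covers new patterns, namely those in which $X$ contains both open and non-open colors. The characterization stated in~\cite{GS} is therefore false.

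The smallest new pattern has three colors, with $X=\{\text{red},\text{green}\}$ and $Y=\{\text{blue}\}$, and green is its only open color. An $H$-walk consists of red and green arcs followed by blue arcs, where either part may be empty and a red arc is never immediately followed by a blue one. For digraphs without green arcs, the existence of a kernel is the Sands--Sauer--Woodrow theorem. If we allow in addition a blue arc to be followed by a green one, the pattern is no longer panchromatic. These are the two patterns whose status for walks was unknown, called $F_4$ and $F_5$ in~\cite{BGH}. The pattern $F_1$ left open for paths is the complete pattern on three colors minus one arc between distinct colors. It is panchromatic by walks, but Theorem~\ref{thm:paths} shows that it is not panchromatic by paths.

Our proofs do not use the earlier case analyses, and they also determine the complexity of the problem.

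\begin{theorem}\label{thm:complexity}
Let $H$ be a fixed pattern. If $H$ is panchromatic by walks, then a kernel by $H$-walks can be computed in polynomial time. Otherwise, deciding whether one exists is NP-complete. The same holds for paths, with ``NP-hard'' in place of ``NP-complete''.
\end{theorem}

For walks, the dichotomy between panchromatic patterns and NP-complete problems is due to Galeana-S\'anchez and Hern\'andez-Cruz~\cite{GH}. Their proof uses~\cite{GS}, but it is noted in~\cite{BGH} that their main argument survives the error. Theorem~\ref{thm:walks} locates the boundary of this dichotomy.

The constructions behind Theorem~\ref{thm:paths} use the fact that a path cannot return to a vertex. In Section~\ref{subsec:proper}, the same device disproves a conjecture of Bai, Fujita, and Zhang~\cite{BFZ} on properly colored paths.

\section{Quasi-orders and kernels}
\label{sec:tools}

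It is convenient to work with a reflexive binary relation $R$ on a finite set $V$. For $W\subseteq V$, a \emph{kernel of $(W,R)$} is a set $K\subseteq W$ that is \emph{stable} ($k\,R\,k'$ holds for no two distinct $k,k'\in K$) and \emph{absorbing} (for every $w\in W$ there is $k\in K$ with $w\,R\,k$). A kernel of a digraph is a kernel of the reflexive closure of its arc relation.

\subsection{Two reductions}

The first lemma will serve to construct kernels, and the second to rule them out. A reduction similar to the first is used by Pass-Lanneau, Igarashi, and Meunier~\cite[Lemma~3]{PIM} for orientations of claw-free perfect graphs.

\begin{lemma}\label{lem:restrict}
Let $U\subseteq V$. Suppose that for every $v\in V\setminus U$ there is $u\in U$ such that $u\,R\,w$ implies $v\,R\,w$ for all $w\in V$. Then every kernel of $(U,R)$ is a kernel of $(V,R)$.
\end{lemma}

\begin{proof}
An element of the kernel that absorbs $u$ also absorbs $v$.
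\end{proof}

\begin{lemma}\label{lem:sinks}
Let $S\subseteq V$ be such that $s\,R\,v$ implies $v=s$ for all $s\in S$. Let $W$ be the set of all $w\in V$ such that $w\,R\,s$ holds for no $s\in S$. Then $(V,R)$ has a kernel if and only if $(W,R)$ has one.
\end{lemma}

\begin{proof}
A kernel $K$ of $(V,R)$ contains $S$, so by stability it is contained in $S\cup W$. As $S$ absorbs no element of $W$, the set $K\cap W$ is a kernel of $(W,R)$. Conversely, the union of $S$ and a kernel of $(W,R)$ is a kernel of $(V,R)$.
\end{proof}

\subsection{Quasi-orders on a set of groups}

A \emph{quasi-order} is a reflexive and transitive relation. In this subsection, $U$ is a finite set partitioned into \emph{groups}, and $B$ is a quasi-order on $U$. We define
\[
u\,B^*\,v \quad\Longleftrightarrow\quad u'\,B\,v \text{ for some $u'$ in the group of $u$.}
\]
The relation $B^*$ need not be transitive. It holds between any two elements of a group, it depends on $u$ only through the group of $u$, and $u\,B^*\,v\,B\,w$ implies $u\,B^*\,w$.

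Our goal is Proposition~\ref{prop:two}. Its proof repeatedly deletes a group and repairs a kernel of $B^*$. The next lemma gives the control on the location of a kernel that the repair requires.

\begin{lemma}\label{lem:one}
Let $W$ be a union of groups. Let $A\subseteq W$ meet every group contained in $W$, and suppose that $w\in A$ whenever $w\in W$ and $w\,B\,a$ for some $a\in A$. Then $(W,B^*)$ has a kernel contained in $A$, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on the number of groups in $W$, the case $W=\varnothing$ being trivial. Choose $z\in A$ such that $Z=\{w\in W\colon w\,B\,z\}$ is as small as possible. Then $z\in Z\subseteq A$. By transitivity and by the choice of $z$,
\begin{equation}\label{eq:Z}
\{w\in W\colon w\,B\,v\}=Z\qquad\text{for every $v\in Z$.}
\end{equation}
Let $W'$ be the union of the groups in $W$ that are disjoint from $Z$. By induction, $(W',B^*)$ has a kernel $K\subseteq A\cap W'$. If $K$ absorbs all of $W$, we are done.

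Otherwise, there is a group meeting $Z$ none of whose elements is absorbed by $K$. Pick $v\in Z$ in this group. By~\eqref{eq:Z}, the elements $w\in W$ with $w\,B^*\,v$ are exactly those of $W\setminus W'$. Hence $K\cup\{v\}$ is stable and absorbs $W$. The construction makes a single recursive call, so it takes polynomial time.
\end{proof}

\begin{proposition}\label{prop:two}
Let $P$ be a second quasi-order on $U$, such that $u\,P\,u'$ whenever $u$ and $u'$ are in the same group. Then $(U,P\cup B^*)$ has a kernel, and one can be found in polynomial time.
\end{proposition}

\begin{proof}
We maintain a union of groups $W$ and a set $K$ such that
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $K$ is a kernel of $(W,B^*)$, and
\item\label{I2} for every $u\in U\setminus W$ there is $k\in K$ with $u\,P\,k$.
\end{enumerate}
Initially $W=U$, and $K$ is given by Lemma~\ref{lem:one} with $A=U$. If $K$ is stable for $P$, then it is a kernel of $(U,P\cup B^*)$ and we stop.

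Suppose instead that $d\,P\,e$ for two distinct $d,e\in K$. Let $W_1$ be obtained from $W$ by deleting the group of $d$. By~\ref{I1}, this group contains no other element of $K$, so $K\setminus\{d\}\subseteq W_1$. Put
\[
W_0=\{w\in W_1\colon \text{$w\,B^*\,k$ for no $k\in K\setminus\{d\}$}\}
\qquad\text{and}\qquad
A=\{a\in W_0\colon a\,B\,d\}.
\]
The set $W_0$ is a union of groups. By~\ref{I1}, we have $w\,B^*\,d$ for every $w\in W_0$, so $A$ meets each of these groups. The other hypothesis of Lemma~\ref{lem:one} holds for $W_0$ and $A$ because $B$ is transitive. We thus obtain a kernel $L\subseteq A$ of $(W_0,B^*)$. Let $K_1=(K\setminus\{d\})\cup L$.

We check~\ref{I1} for $W_1$ and $K_1$. The set $L$ absorbs $W_0$, and $K\setminus\{d\}$ absorbs $W_1\setminus W_0$. For stability, consider $\ell\in L$ and $k\in K\setminus\{d\}$. We do not have $\ell\,B^*\,k$, since $\ell\in W_0$. We do not have $k\,B^*\,\ell$ either, since with $\ell\,B\,d$ this would give $k\,B^*\,d$, contrary to the stability of $K$.

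We now check~\ref{I2}. Every $u\in U\setminus W_1$ satisfies $u\,P\,k$ for some $k\in K$, either by~\ref{I2} for $W$ or because $u$ is in the group of $d$. If $k\neq d$, then $k\in K_1$. If $k=d$, then $u\,P\,e$, and $e\in K_1$.

We may therefore replace $W$ and $K$ by $W_1$ and $K_1$. Each round takes polynomial time and deletes a group, so there are at most $|U|$ rounds.
\end{proof}

\begin{remark}
When all groups are singletons, Proposition~\ref{prop:two} is the finite Sands--Sauer--Woodrow theorem, and the procedure above is a form of the deferred acceptance algorithm~\cite{GaleShapley,Fleiner}. With larger groups, the kernel of $(W,B^*)$ cannot be chosen afresh in each round, as~\ref{I2} could be lost. Taking the new elements among the $B$-predecessors of the rejected element $d$ is what allows all other elements of $K$ to stay.
\end{remark}

\section{Proof of Theorem~\ref{thm:walks}}
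\label{sec:walks}

We begin with sufficiency. An arc is \emph{open} if its color is open.

\begin{proposition}\label{prop:suff}
If $H$ satisfies~\ref{a} or~\ref{b}, then every $H$-colored digraph has a kernel by $H$-walks, and one can be found in polynomial time.
\end{proposition}

\begin{proof}
Let $D$ be an $H$-colored digraph with vertex set $V$. Write $u\,R\,v$ if there is an $H$-walk from $u$ to $v$. Write $u\op v$ if there is such a walk that has positive length and whose last arc is open. Both relations can be computed in polynomial time by a search on the arcs of $D$. Any $H$-walk can be appended to an $H$-walk ending with an open arc. Hence $\op$ is transitive, and
\begin{equation}\label{eq:append}
u\op v \ \text{ and }\ v\,R\,w\quad\Longrightarrow\quad u\,R\,w.
\end{equation}

Consider the strong components of the digraph $(V,\op)$ that no arc leaves. We take them as groups, and let $U$ be their union. By transitivity, the group of $u\in U$ is $\{u\}\cup\{u'\colon u\op u'\}$, and every $v\in V\setminus U$ satisfies $v\op u$ for some $u\in U$. By~\eqref{eq:append} and Lemma~\ref{lem:restrict}, it suffices to find a kernel of $(U,R)$. Cutting a walk after its last open arc, if it has one, shows that for $u,v\in U$,
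\begin{equation}\label{eq:cut}
u\,R\,v\quad\Longleftrightarrow\quad\text{some $H$-walk without open arcs goes from the group of $u$ to $v$.}
\end{equation}
Here and below, walks between vertices of $U$ are taken in the whole digraph $D$.

Suppose that~\ref{a} holds. For $u,v\in U$, write $u\,B\,v$ if there is a walk without open arcs from $u$ to $v$. Then $B$ is a quasi-order. Every such walk is an $H$-walk, so $R=B^*$ on $U$ by~\eqref{eq:cut}. Lemma~\ref{lem:one} with $W=A=U$ gives a kernel.

Suppose that~\ref{b} holds. For $u,v\in U$, write $u\,P\,v$ (resp.\ $u\,B\,v$) if there is a walk from $u$ to $v$ with all its colors in $X$ (resp.\ in $Y$). These are quasi-orders. Since $X$ is non-empty and $H$ has no arc from $Y$ to $X$, all open colors lie in $X$, and an $H$-walk ending with an open arc has all its colors in $X$. Hence $P$ holds between any two elements of a group.

We claim that $R=P\cup B^*$ on $U$. As $X$ and $Y$ are complete, we have $P\cup B^*\subseteq R$ by~\eqref{eq:append}. Conversely, an $H$-walk can pass from $X$ to $Y$ only after an open arc. So an $H$-walk without open arcs has all its colors in $X$ or all its colors in $Y$. By~\eqref{eq:cut}, if $u\,R\,v$, then some $u'$ in the group of $u$ satisfies $u'\,P\,v$ or $u'\,B\,v$. This gives $u\,P\,v$ or $u\,B^*\,v$, as claimed. Proposition~\ref{prop:two} now gives a kernel.
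\end{proof}

We turn to necessity. Say that $H$ is \emph{hard for walks} if, from any loopless digraph $F$, one can build in polynomial time an $H$-colored digraph that has a kernel by $H$-walks if and only if $F$ has a kernel. Being \emph{hard for paths} is defined likewise. A hard pattern is not panchromatic, as is seen by taking a directed triangle for $F$. The notation $u\arc{x}v$ stands for an arc of color $x$ from $u$ to $v$.

In the next lemma, the construction for~\ref{o1} is that of Arpin and Linek~\cite{ArpinLinek}. Cases~\ref{o2} and~\ref{o3} were also known not to be panchromatic (see~\cite{BGH}), while case~\ref{o4} contains one of the two undecided patterns.

\begin{lemma}\label{lem:obstructions}
In each of the following cases, $H$ is hard both for walks and for paths.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{o1} $H$ has a walk $x_0,\ldots,x_k$ with $k\geq 0$ such that $x_0,\ldots,x_{k-1}$ are not open and $(x_k,x_0)\notin H$.
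\item\label{o2} $H$ has three pairwise non-adjacent colors.
\item\label{o3} $H$ has two non-adjacent colors $r,b$ and an open color $o$ with $(r,o)\notin H$ and $(b,o)\notin H$.
\item\label{o4} $H$ has two non-adjacent colors $r,b$ and open colors $o,o'$, possibly equal, with $(r,o)\in H$ and $(b,o')\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a loopless digraph. Each argument below applies to walks and to paths alike.

\ref{o1} For each $j<k$, choose a color $c_j$ with $(x_j,c_j)\notin H$. Replace every arc of $F$ by a path whose $k+1$ arcs have colors $x_0,\ldots,x_k$ in this order. Add a vertex $s$, and give an arc of color $c_j$ to $s$ to every internal vertex entered by the arc of index $j$ of its path. An $H$-walk starting in $V(F)$ is an initial segment of one of these paths: it cannot turn to $s$, and it cannot continue beyond the end because $(x_k,x_0)\notin H$. We conclude by Lemma~\ref{lem:sinks}, with $S=\{s\}$ and $W=V(F)$.

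\ref{o2} Let $x,y,z$ be the three colors. Replace every arc $e=(u,v)$ of $F$ by a path $u\arc{x}p_e\arc{y}q_e\arc{z}v$. No $H$-walk has two arcs, so we are looking at ordinary kernels of this subdivision. A set $K$ is a kernel exactly when each vertex belongs to $K$ if and only if none of its out-neighbors does. For $q_e$ and $p_e$, this says that $q_e\in K\Leftrightarrow v\notin K$ and $p_e\in K\Leftrightarrow v\in K$. For the vertices of $F$, it then says that $K\cap V(F)$ is a kernel of $F$.

\ref{o3} For every vertex $v$ of $F$, take two vertices $v_1,v_2$ with arcs $v_1\arc{o}v_2$ and $v_2\arc{o}v_1$. For every arc $(u,v)$ of $F$, add the arcs
\begin{equation}\label{eq:cross}
u_1\arc{r}v_2\qquad\text{and}\qquad u_2\arc{b}v_1.
\end{equation}
The arcs leaving $v_2$ have color $o$ or $b$, and those leaving $v_1$ have color $o$ or $r$. So an $H$-walk ends as soon as it uses an arc~\eqref{eq:cross}. Since $o$ is open, $u_i$ reaches $v_j$ if and only if $u=v$ or $(u,v)$ is an arc of $F$. The kernels are therefore the sets obtained from a kernel of $F$ by choosing one of the two copies of each of its vertices.

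\ref{o4} Take the vertices $v_1,v_2$ and the arcs~\eqref{eq:cross} as before, and add a vertex $s$. In place of the two arcs between $v_1$ and $v_2$, use two new vertices $p_v,q_v$ and the arcs
\[
v_1\arc{r}p_v\arc{o}v_2\arc{b}q_v\arc{o'}v_1,\qquad p_v\arc{b}s,\qquad q_v\arc{r}s.
\]
The only arc entering $p_v$ has color $r$, and the only arc entering $q_v$ has color $b$. Hence no vertex $v_i$ reaches $s$, whereas $p_v$ and $q_v$ do. All arcs leaving $v_2$ have color $b$ and all arcs leaving $v_1$ have color $r$, so an $H$-walk again ends as soon as it uses an arc~\eqref{eq:cross}. The paths $v_1p_vv_2$ and $v_2q_vv_1$ are $H$-paths ending with an open arc. It follows that reachability among the vertices $v_i$ is the same as in~\ref{o3}. We conclude by Lemma~\ref{lem:sinks} with $S=\{s\}$.
\end{proof}

\begin{lemma}\label{lem:structure}
A pattern that falls under none of the cases of Lemma~\ref{lem:obstructions} satisfies~\ref{a} or~\ref{b}.
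\end{lemma}

\begin{proof}
Let $O$ be the set of open colors and $Q$ the set of the other colors. As~\ref{o1} fails for $k=0$ and $k=1$, the arc relation is reflexive and symmetric on $Q$. As it fails for $k=2$, this relation is also transitive on $Q$. So $Q$ is partitioned into complete sets with no arc between them. There are at most two of them because~\ref{o2} fails. If there is at most one, then~\ref{a} holds.

Suppose that there are two, $Q_1$ and $Q_2$. Since~\ref{o4} fails, one of them, say $Q_2$, sends no arc to $O$. Since~\ref{o3} fails, all arcs from $Q_1$ to $O$ are then present. Hence~\ref{b} holds with $X=Q_1\cup O$ and $Y=Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
A pattern satisfying~\ref{a} or~\ref{b} is panchromatic by walks by Proposition~\ref{prop:suff}. Every other pattern is hard for walks by Lemmas~\ref{lem:obstructions} and~\ref{lem:structure}.
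\end{proof}

\section{Kernels by paths}
\label{sec:paths}

\subsection{Panchromatic patterns}

For paths there is one more obstruction. It is observed in~\cite{BGH} that, when $H$ is not transitive, an $H$-walk may have to visit a vertex twice in order to leave it by a given arc. We use this to let every auxiliary vertex reach a sink, while the original vertices cannot.

\begin{lemma}\label{lem:nontransitive}
A reflexive pattern that is not transitive is hard for paths.
\end{lemma}

\begin{proof}
Let $r,g,b$ be colors with $(r,g),(g,b)\in H$ and $(r,b)\notin H$, and let $F$ be a loopless digraph. In each of two cases, we build an $H$-colored digraph on $V(F)$, a sink $s$, and auxiliary vertices. We check that every auxiliary vertex has an $H$-path to $s$, and that the vertices of $V(F)\cup\{s\}$ reached by $H$-paths from $u\in V(F)$ are exactly $u$ and its out-neighbors in $F$. Lemma~\ref{lem:sinks} then completes the proof.

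Assume first that $(b,r)\notin H$. For every arc $e=(u,v)$ of $F$, take new vertices $p_e,q_e$ and the arcs
\[
u\arc{r}p_e\arc{g}q_e\arc{b}v,\qquad q_e\arc{g}p_e\arc{b}s.
\]
The path $q_ep_es$ is an $H$-path, so $p_e$ and $q_e$ reach $s$. An $H$-path from $u$ enters some $p_e$ with color $r$, and can continue only to $q_e$. It cannot return to $p_e$, so it can continue only to $v$. There it ends, since all arcs leaving $v$ have color $r$. The maximal $H$-paths from $u$ of positive length are thus the paths $up_eq_ev$.

Assume now that $(b,r)\in H$. For every vertex $v$ of $F$, take new vertices $y_v,z_v$ and the arcs
\[
v\arc{r}y_v\arc{g}z_v\arc{r}v,\qquad z_v\arc{b}y_v\arc{b}s.
\]
For every arc $e=(u,v)$ of $F$, take a new vertex $m_e$ and the arcs
\[
z_u\arc{b}m_e\arc{r}z_v,\qquad m_e\arc{b}y_u.
\]
Every auxiliary vertex reaches $s$ by a path of color $b$. Consider an $H$-path from $u\in V(F)$. It enters $y_u$ with color $r$, and can continue only to $z_u$. As $u$ and $y_u$ have been visited, it can then go only to some $m_e$ with $e=(u,v)$, and from there only to $z_v$. It enters $z_v$ with color $r$, so it can continue only to $v$, and then to $y_v$. It enters $y_v$ with color $r$ and has already visited $z_v$, so it ends there. Conversely, for every arc $e=(u,v)$, the path $uy_uz_um_ez_vv$ has colors $r,g,b,r,r$ and is an $H$-path.
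\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $H$ be reflexive and transitive, with at most two strong components. Each component is a complete set. If there is at most one, then~\ref{a} holds. If there are two, name them $X$ and $Y$ so that there is no arc from $Y$ to $X$. By transitivity, either all arcs from $X$ to $Y$ are present or none is, and~\ref{b} holds. Transitivity also shows that deleting a closed subwalk from an $H$-walk leaves an $H$-walk, as noted in~\cite{BGH}. Kernels by $H$-walks and by $H$-paths thus coincide, and Proposition~\ref{prop:suff} applies.

Conversely, suppose that $H$ is not hard for paths. By Lemmas~\ref{lem:obstructions} and~\ref{lem:structure}, it satisfies~\ref{a} or~\ref{b}. In both cases its colors are covered by two complete sets, so it is reflexive and has at most two strong components. It is transitive by Lemma~\ref{lem:nontransitive}.
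\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
In both settings, we have shown that Proposition~\ref{prop:suff} computes a kernel when the pattern is panchromatic, and that every other pattern is hard. Deciding whether a digraph has a kernel is NP-complete by a theorem of Chv\'atal~\cite{Chvatal}, so the problem is NP-hard for every hard pattern. For walks it belongs to NP, because reachability by $H$-walks can be computed in polynomial time.
\end{proof}

\subsection{Properly colored paths}
\label{subsec:proper}

A directed path or cycle is \emph{properly colored} if any two consecutive arcs on it have distinct colors. The properly colored paths are the $H$-paths of the pattern that has all arcs except the loops. This pattern is not panchromatic. However, Bai, Fujita, and Zhang~\cite[Conjecture~1]{BFZ} conjectured that a kernel by properly colored paths exists whenever all directed cycles are properly colored. They proved it for unicyclic digraphs, semicomplete digraphs, and bipartite tournaments. We determine the numbers of colors for which the conjecture holds.

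\begin{theorem}\label{thm:proper}
There is a $3$-colored digraph on eight vertices in which all directed cycles are properly colored and which has no kernel by properly colored paths. No digraph colored with at most two colors has these two properties.
\end{theorem}

\begin{proof}
Consider the digraph on $\{x,y,z,w,p,m,q,s\}$ with the following arcs.
\[
\begin{array}{ll}
\text{color 1:} & (y,w),\ (w,p),\ (m,q);\\
\text{color 2:} & (p,w),\ (p,x),\ (w,q),\ (z,q),\ (q,s);\\
\text{color 3:} & (x,p),\ (p,m),\ (w,y),\ (q,w),\ (q,z).
\end{array}
\]
Its directed cycles are the $2$-cycles on $\{x,p\}$, $\{y,w\}$, $\{z,q\}$, $\{w,p\}$, $\{w,q\}$, and the cycle $wpmqw$. All of them are properly colored. The properly colored path
\[
w\arc{1}p\arc{3}m\arc{1}q\arc{2}s
\]
shows that $w,p,m,q$ reach the sink $s$. The maximal properly colored paths starting at $x$, $y$, or $z$ are
\[
\begin{array}{ll}
x\arc{3}p\arc{2}w\arc{3}y,\qquad\qquad & z\arc{2}q\arc{3}w\arc{1}p\arc{2}x,\\
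y\arc{1}w\arc{2}q\arc{3}z, & z\arc{2}q\arc{3}w\arc{1}p\arc{3}m.
\end{array}
\]
So $x,y,z$ do not reach $s$, and reachability among them is a directed triangle. By Lemma~\ref{lem:sinks}, there is no kernel by properly colored paths.

Now let $D$ be colored with $0$ and $1$, with all directed cycles properly colored. These cycles are even, so each strong component $C$ of $D$ is bipartite. Number its sides $0$ and $1$, and define the \emph{type} of an arc of $C$ as the sum modulo $2$ of its color and the side of its tail. A directed path or cycle of $C$ is properly colored if and only if all its arcs have the same type. Every arc of $C$ lies on a directed cycle, hence on a directed cycle whose arcs all have its type. It follows that reachability by properly colored paths is a symmetric relation on $C$.

Order the strong components so that every arc between two of them goes to the earlier one. Start with $K=\varnothing$, and for each component in turn, add to $K$ a maximal set of pairwise unreachable vertices among those of its vertices that do not yet reach $K$. The resulting set is a kernel by properly colored paths.
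\end{proof}

\begin{remark}
The $2$-cycles in the example are not essential. Replace each arc of color $i$ by an arbitrarily long properly colored path whose first and last arcs have color $i$. Give each new vertex an arc to a new sink of its own, with the same color as the arc entering that vertex. All directed cycles remain properly colored, reachability among the eight old vertices is unchanged, and none of them reaches a new sink. By Lemma~\ref{lem:sinks}, there are thus $3$-colored counterexamples of arbitrarily large girth.
\end{remark}

\begin{remark}
A path or cycle is \emph{rainbow} if all its arcs have distinct colors. It has also been asked whether a kernel by rainbow paths exists whenever all directed cycles are rainbow; see~\cite[Problem~1.3]{LiCao}. The answer is again negative. Take arcs $x_i\arc{i}w$ and $w\arc{i+1}x_i$ for $i\in\mathbb Z/3\mathbb Z$, and a path with colors $0,1,2$ from $w$ to a sink $s$ through two new vertices. The directed cycles are the three $2$-cycles, which are rainbow. All vertices except the $x_i$ reach $s$, and $x_i$ reaches $x_{i+1}$ but not $x_{i-1}$. By Lemma~\ref{lem:sinks}, there is no kernel by rainbow paths.
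\end{remark}

\end{document}
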